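\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\bvp}{\boldsymbol\varpi}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bga}{\boldsymbol\gamma}
\newcommand{\bsi}{\boldsymbol\sigma}
\newcommand{\bta}{\boldsymbol\tau}
\newcommand{\bA}{\mathbf A}\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}\newcommand{\bO}{\mathbf O}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bU}{\mathbf U}
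\newcommand{\bZ}{\mathbf Z}
\newcommand{\bc}{\mathbf c}\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}
\newcommand{\bn}{\mathbf n}\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\cC}{\mathcal C}\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}\newcommand{\fg}{\mathfrak g}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Blocks of quantum affine algebras for an arbitrary parameter]{Blocks and Weyl modules for quantum affine algebras\\ with an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is about the blocks of the category $\cC_q$ of finite--dimensional representations of a quantum affine algebra. For an untwisted algebra over $\bC$ and $q$ not a root of unity, Chari and Moura \cite{CM2} proved that the blocks are parametrized by the quotient $\Xi_q=\cP_q/\cQ_q$ of the $\ell$--weight lattice by the $\ell$--root lattice. The case $|q|<1$ is due to Etingof and Moura \cite{EM}. We show that, for Lusztig's form of the algebra, none of these hypotheses is needed. The theorem holds for every affine type, twisted or untwisted, in every characteristic, and for every nonzero $q$.

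Several other cases were known. Jakeli\'c and Moura \cite{JM3} treated untwisted algebras at complex roots of unity whose order is odd and prime to the lacing number. Kashiwara, Kim, Oh and Park \cite{KKOP} treated all affine types when $q$ is an indeterminate. For $q=1$, see \cite{CM1} and \cite{S} in characteristic zero, and \cite{JM1}, \cite{JM2}, \cite{BMM} for untwisted hyper loop algebras. These papers do not cover roots of unity of even order, twisted algebras at roots of unity other than $1$, or $q\ne1$ in positive characteristic.

The block theorem is Theorem \ref{main}. Its proof is the same in all cases, and shows that any finitely many simple objects of a block occur in a single Weyl module. Over a field which is not algebraically closed, the blocks correspond to Galois orbits on $\Xi_q$. The method is specialization from generic $q$, as in \cite{JM3}. To apply it without restrictions, in Section 2 we derive the universal property of Weyl modules from the canonical basis results of Kashiwara \cite{K1} and of Beck and Nakajima \cite{BN}. Linking through modules that contain the trivial one is an idea of \cite{EM}, \cite{CM2} and \cite{KKOP}.

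In Section 5 we prove a sharper statement for simply--laced algebras, again for all $q$ and in all characteristics. The simple module $V(\bvp)$ occurs in the Weyl module $W(\bom)$ if and only if $\bom\bvp^{-1}$ is a product of simple $\ell$--roots, and there is then a nonzero map $W(\bvp)\to W(\bom)$. This is a converse to the cone theorem of \cite{FM} and \cite{CM2}, and it gives the blocks of every truncation of $\cC_q$. For complex $q$ of infinite order, the statement on constituents is known from the theory of graded quiver varieties, see \cite{N1}, \cite{CY}. For such $q$ and type $A$, maps between Weyl modules are studied in \cite{BC} and blocks of affine Schur algebras in \cite{Fu}. We also use Nakajima's varieties. The new step is Lemma \ref{key}, which shows that the relevant ones are nonempty at roots of unity. It was suggested by arguments of Bongartz \cite{Bo} and Zwara \cite{Z} on degenerations of modules. The criterion is false in every untwisted type that is not simply--laced. We do not decide it for twisted algebras.

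In Section 6 we extend the block theorem in another direction, to the quantum loop algebra of any simply--laced Kac--Moody algebra, with $q\in\bC^\times$ not a root of unity. This includes the simply--laced quantum toroidal algebras with one parameter. Outside finite type, each block has a least simple object, which embeds in all standard modules of the block. We do not treat other Kac--Moody types.

\section{Preliminaries}

\subl{algebra}
Let $\hat\fg$ be an affine Kac--Moody algebra of type $X_N^{(r)}$, with Cartan matrix $a_{ij}=\langle h_i,\alpha_j\rangle$, $i,j\in\hat I=\{0,\dots,n\}$, and set $I=\hat I\setminus\{0\}$. We number the nodes as in \cite{BN}, so that in type $A_{2n}^{(2)}$ the root $\alpha_0$ is the longest and $\alpha_n$ the shortest. Let $d_i$ be the coprime positive integers for which $(d_ia_{ij})$ is symmetric.

Let $P$ be the lattice of classical weights of level zero, with fundamental weights $\omega_i$, $i\in I$, and put $P^+=\sum\bZ_+\omega_i$. The reflections $s_i$, $i\in\hat I$, act on $P$ through the finite Weyl group and preserve a Euclidean norm $|\cdot|$. Recall that $|\mu|<|\lambda|$ if $\mu<\lambda$ are dominant.

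Let $t$ be an indeterminate and $\bA=\bZ[t,t^{-1}]$. Let $\bU_\bA$ be Lusztig's modified integral form \cite[Chapter 23]{L}. It is generated by the elements $E_i^{(c)}1_\mu$ and $F_i^{(c)}1_\mu$ with $i\in\hat I$, $c\ge0$, $\mu\in P$, where the divided powers are taken with respect to $t^{d_i}$. For a commutative $\bA$--algebra $R$ put $\bU_R=R\otimes_\bA\bU_\bA$.

Fix an algebraically closed field $\bF$ and $q\in\bF^\times$, and let $t$ act on $\bF$ by $q$. We write $\cC_q$ for the category of finite--dimensional $\bU_\bF$--modules $V=\bigoplus_\mu V_\mu$, where $V_\mu=1_\mu V$. For $\bF=\bC$ and $q$ not a root of unity, this is the usual category of type 1 modules. The antipode defines an exact duality $V\mapsto V^*$.

\subl{lattice}
For $i\in I$ and $a\in\bF^\times$, let $\bom_{i,a}$ be the $I$--tuple of polynomials in $u$ which is $1-au$ at $i$ and $1$ elsewhere. These elements freely generate a multiplicative abelian group $\cP_q$ and a monoid $\cP_q^+$, whose elements are called dominant. Define the homomorphism $\wt:\cP_q\to P$ by $\wt\bom_{i,a}=\omega_i$.

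Put $q_i=q^{d_i}$, except in type $A_{2n}^{(2)}$, where we put $q_i=q^2$ for all $i\in I$. The simple $\ell$--roots are
$$\bal_{i,a}=\bbe_{i,a}\bga_{i,a}^{-1},\qquad \bbe_{i,a}=\bom_{i,aq_i^{-1}}\bom_{i,aq_i},$$
where $\bga_{i,a}\in\cP_q^+$ is defined as follows. Its entry at a node $j\in I$ adjacent to $i$ is
$$\begin{cases}
\prod_{s=1}^{-a_{ji}}(1-aq^{1-a_{ji}-2s}u)&\text{if }r=1,\\
1-au&\text{if $r>1$ and $d_j=d_i$, or in type }A_{2n}^{(2)},\\
1-a^ru&\text{in the remaining cases with }d_j>d_i,\\
1-au^r&\text{in the remaining cases with }d_j<d_i.
\end{cases}$$
In type $A_{2n}^{(2)}$ the $n$th entry of $\bga_{n,a}$ is $1+au$. All other entries are $1$. The $\bal_{i,a}$ are the monomials $A_{i,a}$ of \cite{FR} and \cite{H3}, written so as to make sense in any characteristic. For $r=1$ they differ from the simple $\ell$--roots of \cite{CM2} by a shift of $a$. We have $\wt\bal_{i,a}=\alpha_i$.

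Let $\cQ_q$ be the group and $\cQ_q^+$ the monoid generated by the $\bal_{i,a}$, and set $\Xi_q=\cP_q/\cQ_q$. We write $\bvp\le\bom$ if $\bom\bvp^{-1}\in\cQ_q^+$. This is a partial order.

\subl{lweights}
Over $\bQ(t)$, with $q=t$, define $P_i(u)=1+\sum_{s>0}P_{i,s}u^s$ in terms of Drinfeld's series by
$$\psi_i^+(u)=K_i\,P_i(q_i^{-1}u)/P_i(q_iu).$$
At the long nodes of twisted types other than $A_{2n}^{(2)}$, Drinfeld's series involves only the $r$th power of its variable, and $u$ denotes that power. Up to inversion and a rescaling of $u$ by a unit of $\bA$, $P_i(u)$ is the generating series of the integral imaginary root vectors of \cite[\S3]{BN}. Hence the $P_{i,s}$ act as commuting operators on the weight spaces of any $\bU_R$--module. The $\ell$--weights of $V\in\cC_q$ are the joint generalized eigenvalues of $(P_i(u))_{i\in I}$.

\section{Weyl modules over an arbitrary field}

In this section we show that extremal weight modules keep their universal property under specialization.

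\subl{kashiwara}
Let $\mu\in P$, $i\in\hat I$ and $m=\langle h_i,\mu\rangle$. If $m\ge0$, put $X_i(\mu)=F_i^{(m)}1_\mu$, and let $N_i(\mu)$ be the left ideal of $\bU_\bA$ generated by $E_i^{(c)}1_\mu$ and $F_i^{(m+c)}1_\mu$ for all $c>0$. If $m<0$, exchange $E$ with $F$ and replace $m$ by $-m$. Set
$$J_0(\mu)=\sum_{i\in\hat I}N_i(\mu),\qquad
J_{k+1}(\mu)=J_0(\mu)+\sum_{i\in\hat I}J_k(s_i\mu)X_i(\mu),\qquad J(\mu)=\sum_kJ_k(\mu).$$
For $\lambda\in P^+$, Kashiwara's extremal weight module is $\bQ(t)\otimes_\bA(\bU_\bA1_\lambda/J(\lambda))$. Let $v_\lambda$ be the image of $1_\lambda$ in it, and put $\widetilde W(\lambda)=\bU_\bA v_\lambda$. Part (i) of the next theorem is from \cite[\S8.2]{K1}. Part (ii) is from \cite[\S4]{BN} and \cite[\S5]{K2}.

\begin{thm}\hfill
\begin{enumerate}
\item After extending scalars to $\bQ(t)$, the ideal $N_i(\mu)$ is spanned by canonical basis elements, and right multiplication by $X_i(\mu)$ induces an isomorphism
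$\bU1_{s_i\mu}/N_i(s_i\mu)\to\bU1_\mu/N_i(\mu)$
which matches the induced bases.
\item Let $\lambda=\sum\lambda_i\omega_i\in P^+$. Let $\Sigma_\lambda$ be the polynomial ring over $\bA$ in variables $e_{i,s}$, $i\in I$, $1\le s\le\lambda_i$, with the $e_{i,\lambda_i}$ inverted. Then $\Sigma_\lambda$ acts on $\widetilde W(\lambda)$ by module endomorphisms, and $\widetilde W(\lambda)$ is free over $\Sigma_\lambda$ of rank $\prod m_i^{\lambda_i}$, where $m_i$ is the dimension of the $i$th fundamental representation over $\bQ(t)$. Its weights lie in the convex hull of the Weyl group orbit of $\lambda$. We have $\widetilde W(\lambda)_\lambda=\Sigma_\lambda v_\lambda$ and $P_{i,s}v_\lambda=e_{i,s}v_\lambda$, where $e_{i,s}=0$ for $s>\lambda_i$.\qed
\end{enumerate}
\end{thm}

\subl{torsion}
\begin{lem} We have $\widetilde W(\lambda)=\bU_\bA1_\lambda/J(\lambda)$.\end{lem}

\begin{proof}
We must show that the right hand side has no torsion. It suffices to show that each $J_k(\mu)$ is spanned over $\bA$ by canonical basis elements.

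We first show that $\bU_\bA1_\mu/N_i(\mu)$ is free. By symmetry assume that $m=\langle h_i,\mu\rangle\ge0$. Let $b,b'$ run over the canonical basis elements of Lusztig's algebra $\bff$ which are not in $\bff\theta_i$. By \cite[14.3.2]{L}, the products $b\theta_i^{(c)}$ form a basis of the integral form of $\bff$. Hence the elements $b^-F_i^{(c)}b'^+E_i^{(d)}1_\mu$ form an $\bA$--basis of $\bU_\bA1_\mu$, by \cite[23.2.2]{L}. Moving $F_i^{(c)}$ past $b'^+$ changes such an element by an $\bA$--linear combination of basis elements of smaller total degree. So the elements
$$b^-b'^+F_i^{(c)}E_i^{(d)}1_\mu$$
form a basis as well. This holds for every $\mu$, so $N_i(\mu)=\bigoplus b^-b'^+N^0$, where $N^0$ is the corresponding left ideal for $\mathfrak{sl}_2$. The ideal $N^0$ is spanned by the $F_i^{(c)}E_i^{(d)}1_\mu$ with $d>0$ or $c>m$. Therefore the quotient is free.

By Theorem \ref{kashiwara}(i), it follows that $N_i(\mu)$ is spanned over $\bA$ by canonical basis elements. By the same theorem, if $J_k(s_i\mu)$ has this property, then so does $N_i(\mu)+J_k(s_i\mu)X_i(\mu)$. The lemma follows by induction on $k$.
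\end{proof}

\subl{universal}
Let $R$ be a commutative $\bA$--algebra, and let $\bom$ be an $I$--tuple of polynomials over $R$ of degrees $\lambda_i$, with constant terms $1$ and invertible leading coefficients. Its coefficients define a homomorphism $\Sigma_\lambda\to R$. The Weyl module is
$$W_R(\bom)=R\otimes_{\Sigma_\lambda}\widetilde W(\lambda).$$
It is free of finite rank over $R$. If $R$ is a field, it is generated by a one--dimensional weight space. It then has a unique simple quotient $V_R(\bom)$, and in particular it is indecomposable. We omit the subscript when $R=\bF$.

\begin{prop}
Let $V\in\cC_q$, and let $\lambda\in P^+$ have maximal norm among the weights of $V$. If $v\in V_\lambda$ is a common eigenvector of the $P_{i,s}$, then its $\ell$--weight $\bom$ is dominant, $\wt\bom=\lambda$, and $\bU_\bF v$ is a quotient of $W(\bom)$. The modules $V(\bom)$, $\bom\in\cP_q^+$, represent the isomorphism classes of simple objects of $\cC_q$.
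\end{prop}

\begin{proof}
Let $v'\in V_\mu$ with $|\mu|=|\lambda|$. The generators of $N_i(\mu)$ take $V_\mu$ to weight spaces of larger norm, so they kill $v'$. The vector $X_i(\mu)v'$ has weight $s_i\mu$, which has the same norm. By induction, $J(\mu)v'=0$.

Lemma \ref{torsion} now gives a map $\bF\otimes_\bA\widetilde W(\lambda)\to V$ with $v_\lambda\mapsto v$. If $P_{i,s}v=c_{i,s}v$, its kernel contains $(e_{i,s}-c_{i,s})v_\lambda$, and hence the whole image of the endomorphism $e_{i,s}-c_{i,s}$. As $v\neq0$, none of these endomorphisms is invertible. Thus $c_{i,s}=0$ for $s>\lambda_i$ and $c_{i,\lambda_i}\ne0$, and the map factors through $W(\bom)$.

Since $X_i(s_i\mu)X_i(\mu)v'=v'$, the set of weights of maximal norm is stable under the Weyl group, so it contains a dominant weight. Hence every simple object is some $V(\bom)$. The element $\bom$ is recovered from the highest weight space.
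\end{proof}

\section{Specialization of $\ell$--weights}

\subl{generic}
Let $\bK$ be an algebraically closed field containing $\bQ(t)$. We use the notation of \ref{lattice} for the pair $(\bK,t)$, and collect the known results that we need in this case.

\begin{thm}\hfill
\begin{enumerate}
\item The Grothendieck ring of $\cC_t$ is commutative. The $\ell$--weights of a tensor product are the products of the $\ell$--weights of the factors.
\item If $\bom=\prod_k\bom_{i_k,a_k}$, then $[W_\bK(\bom)]=\prod_k[V_\bK(\bom_{i_k,a_k})]$.
\item Every $\ell$--weight of $V_\bK(\bom_{i,a})$ is the product of $\bom_{i,a}$ and elements $\bal_{j,b}^{-1}$, where some positive power of each $b$ lies in $a^\bZ t^\bZ$.
\item We have $V_\bK(\bom_{i,a})^*\cong V_\bK(\bom_{i,a}^*)$, where $\bom_{i,a}^*=\bom_{i^*,c_ia}$ for an involution $i\mapsto i^*$ of $I$ and constants $c_i\in\pm t^\bZ$. The resulting automorphism $*$ of $\cP_t$ permutes the simple $\ell$--roots.
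\item The module $V_\bK(\bga_{i,a})$ is a constituent of $W_\bK(\bbe_{i,a})$.\qed
\end{enumerate}
\end{thm}

Parts (i) and (iii) are proved in \cite{FR}, \cite{FM} for untwisted algebras and in \cite{H3} for twisted ones. Part (ii) is the usual consequence of \cite{BN}, compare \cite[\S6]{CM2}. Indeed, for generic $a_k$ the tensor product is simple and has the dimension of the Weyl module, and the general case follows by specializing traces. For (iv) see \cite[Appendix A]{AK} and \cite[\S6]{FM}; the map $*$ is a diagram automorphism composed with a shift of the spectral parameter. Part (v) follows from the first relation of the $T$--system \cite{H2}, \cite{H3}. These sources work over $\bC$ or over an algebraic closure of $\bC(t)$. Each assertion involves finitely many parameters, so it holds over $\bK$.

\subl{reduction}
Map a polynomial ring over $\bA$ onto $\bF$, and take $\bK$ to be an algebraic closure of its field of fractions. By Chevalley's extension theorem, this map extends to a valuation ring $\bO$ of $\bK$ with residue field $\bF$. We denote reduction by a bar. An element of $\bK$ lies in $\bO^\times$ as soon as one of its positive powers does.

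Define $\cP_\bO^+$, $\cQ_\bO$ and $\cQ_\bO^+$ inside $\cP_t$ by allowing only parameters $a\in\bO^\times$. The formulas of \ref{lattice} commute with reduction, so these sets map onto $\cP_q^+$, $\cQ_q$ and $\cQ_q^+$. The map $*$ induces an automorphism of the ordered group $\cP_q$. For $\bom\in\cP_\bO^+$, the module $W_\bO(\bom)$ is a lattice in $W_\bK(\bom)$ with reduction $W(\bar\bom)$.

\begin{lem} Let $L$ be a $\bU_\bO$--module which is free of finite rank over $\bO$.
\begin{enumerate}
\item The $\ell$--weights of $\bar L$ are the reductions of the $\ell$--weights of $\bK\otimes L$.
\item If $\bvp\in\cP_\bO^+$ and $V_\bK(\bvp)$ is a constituent of $\bK\otimes L$, then $V(\bar\bvp)$ is a constituent of $\bar L$.
\end{enumerate}
\end{lem}

\begin{proof}
Finitely generated torsion--free modules over a valuation ring are free. Hence a flag in $\bK\otimes L$ meets $L$ in a filtration whose successive quotients are free of finite rank. For (i), apply this to a complete flag stable under the $P_{i,s}$. For (ii), apply it to a composition series. We find that $\bar L$ has a subquotient which is the reduction of a lattice in $V_\bK(\bvp)$. Its highest weight space is a line of $\ell$--weight $\bar\bvp$. By Proposition \ref{universal}, this line generates a nonzero quotient of $W(\bar\bvp)$.
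\end{proof}

\subl{cone}
\begin{prop} Let $\bom\in\cP_q^+$. Every $\ell$--weight $\bvp$ of $W(\bom)$ lies in $\cP_q$ and satisfies $\bvp\le\bom$. Moreover $V(\bom)^*\cong V(\bom^*)$.\end{prop}

\begin{proof}
Lift $\bom$ to $\tilde\bom\in\cP_\bO^+$. By Theorem \ref{generic}(i)--(iii), the $\ell$--weights of $W_\bK(\tilde\bom)$ lie in $\tilde\bom(\cQ_\bO^+)^{-1}$. Lemma \ref{reduction}(i) gives the first statement.

By Theorem \ref{generic}(ii) and (iv), $[W_\bK(\tilde\bom)^*]=[W_\bK(\tilde\bom^*)]$. Applying the lemma to the dual lattice, we see that $W(\bom)^*$ and $W(\bom^*)$ have the same $\ell$--weights. Hence $V(\bom)^*\cong V(\bvp)$ for some $\bvp\le\bom^*$. Duality preserves the norms of weights, so $|\wt\bvp|=|\wt\bom|=|\wt\bom^*|$. Thus $\bvp=\bom^*$.
\end{proof}

\section{Block decomposition of $\cC_q$}

\subl{main}
Following \cite{CM2}, we call the class of $\bom$ in $\Xi_q$ the elliptic character of $V(\bom)$. For $\chi\in\Xi_q$, let $\cC_\chi$ be the full subcategory of modules all of whose constituents have elliptic character $\chi$.

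\begin{thm} Let $\hat\fg$ be any affine Kac--Moody algebra, $\bF$ any algebraically closed field and $q$ any element of $\bF^\times$.
\begin{enumerate}
\item We have $\cC_q=\bigoplus_{\chi\in\Xi_q}\cC_\chi$.
\item Any finitely many simple objects of $\cC_\chi$ are constituents of one Weyl module.
\item The map $\chi\mapsto\cC_\chi$ is a bijection from $\Xi_q$ onto the set of blocks of $\cC_q$.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections.

\subl{ext}
Since all objects have finite length, part (i) follows from the next lemma.

\begin{lem} If $0\to V(\bvp)\to V\to V(\bom)\to0$ is a nonsplit exact sequence, then $\bvp\le\bom$ or $\bom\le\bvp$.\end{lem}

\begin{proof}
Assume that $\bvp\ne\bom$. By Proposition \ref{cone} we may pass to the dual sequence, so we may also assume that $|\wt\bom|\ge|\wt\bvp|$. Then $\lambda=\wt\bom$ has maximal norm among the weights of $V$. Moreover $\bom\not\le\bvp$, so $\bom$ is not an $\ell$--weight of $V(\bvp)$. The generalized eigenspace for $\bom$ in $V_\lambda$ is therefore a line not contained in $V(\bvp)$. It generates $V$ because the sequence does not split. By Proposition \ref{universal}, $V$ is a quotient of $W(\bom)$, and so $\bvp\le\bom$.
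\end{proof}

\subl{monoid}
For $\bom,\bvp\in\cP_\bO^+$, write $\bom\to\bvp$ if $V_\bK(\bvp)$ is a constituent of $W_\bK(\bom)$. The module $V_\bK(\bvp\bvp')$ occurs in $V_\bK(\bvp)\otimes V_\bK(\bvp')$, as one sees from the highest weight space. Hence Theorem \ref{generic}(ii) gives
\begin{equation}\label{mult}
\bom\to\bvp,\quad\bom'\to\bvp'\quad\Longrightarrow\quad\bom\bom'\to\bvp\bvp'.
\end{equation}
In particular, $S=\{\bsi\in\cP_\bO^+:\bsi\to1\}$ is a monoid. It is contained in $\cQ_\bO^+$, by Theorem \ref{generic}(i)--(iii).

\begin{lem} The monoid $S$ generates the group $\cQ_\bO$, and contains $\bga\bga^*$ for all $\bga\in\cP_\bO^+$.\end{lem}

\begin{proof}
Suppose that $\bbe\to\bga$. The module $V_\bK(\bga)^*$ is a constituent of $W_\bK(\bga^*)$, by Theorem \ref{generic}(ii) and (iv). So every constituent of $V_\bK(\bga)^*\otimes V_\bK(\bga)$ occurs in $W_\bK(\bbe\bga^*)$. The trivial module is one of them, so $\bbe\bga^*\in S$. Taking $\bbe=\bga$ gives the second assertion. By Theorem \ref{generic}(v), for $a\in\bO^\times$ the element
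$$\bal_{i,a}=(\bbe_{i,a}\bga_{i,a}^*)(\bga_{i,a}\bga_{i,a}^*)^{-1}$$
is a quotient of two elements of $S$.
\end{proof}

\subl{link}
We now prove Theorem \ref{main}(ii). Let $\bvp_1,\dots,\bvp_m\in\cP_q^+$ have the same class in $\Xi_q$. By Lemma \ref{monoid}, there are $\bsi_j,\bsi_j'\in S$ with $\bvp_j\bar\bsi_j=\bvp_1\bar\bsi_j'$. Put $\bta_j=\bsi_j\prod_{k\ne j}\bsi_k'\in S$. Then
$$\bom=\bvp_j\bar\bta_j=\bvp_1\prod_k\bar\bsi_k'$$
does not depend on $j$. Let $\tilde\bvp_j\in\cP_\bO^+$ lift $\bvp_j$. By \eqref{mult} we have $\tilde\bvp_j\bta_j\to\tilde\bvp_j$. Each of the lattices $W_\bO(\tilde\bvp_j\bta_j)$ reduces to $W(\bom)$. So Lemma \ref{reduction}(ii) shows that every $V(\bvp_j)$ is a constituent of $W(\bom)$.

Weyl modules are indecomposable, so $\cC_\chi$ cannot be decomposed further. Finally $\bom_{i,a}\bom_{i,a}^*\in\cQ_q$ by Lemma \ref{monoid}. Hence every class in $\Xi_q$ contains a dominant element, and $\cC_\chi\ne0$. This proves (iii).\qed

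\subl{galois}
\begin{cor} Let $\bF_0$ be a field containing $q$, with algebraic closure $\bF$, and let $G=\operatorname{Aut}(\bF/\bF_0)$. The blocks of finite--dimensional $\bU_{\bF_0}$--modules correspond bijectively to the $G$--orbits on $\Xi_q$.\end{cor}

\begin{proof}
Given $\bom\in\cP_q^+$, let $\bE$ be the finite extension of $\bF_0$ generated by its coefficients. Regard $W_\bE(\bom)$ as a $\bU_{\bF_0}$--module. It is generated by any nonzero vector of its highest weight space, so it is indecomposable. Its constituents after extension to $\bF$ are those of the $W(g\bom)$, $g\in G$.

Nonisomorphic simple $\bU_{\bF_0}$--modules have no common constituent over $\bF$, by the density theorem. So each $V(\bvp)$ occurs in $\bF\otimes V_0$ for a unique simple $V_0$, and $V_0$ occurs in $W_\bE(\bom)$ whenever $V(\bvp)$ occurs in $W(\bom)$. Taking $\bom=\bvp$, we see that the elliptic characters of the constituents of $\bF\otimes V_0$ form one $G$--orbit. Simple modules with the same orbit are linked, by Theorem \ref{main}(ii). An extension of simple modules with different orbits splits over $\bF$, and hence over $\bF_0$.
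\end{proof}

\subl{group}
\begin{rem}
Let $\hat\fg$ be of type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$. Let $Q$ be the finite root lattice, $c$ a Coxeter element, and $l$ the order of $q^2$, with $l=0$ if the order is infinite. Then
$$\Xi_q\cong\bigoplus_{\bF^\times/q^{2\bZ}}Q/(1-c^l)Q.$$
To see this, choose a bipartition $\epsilon:I\to\{0,1\}$. For each coset $aq^{2\bZ}$, the elements $\bom_{i,aq^{\epsilon(i)+2s}}$ generate a summand $(\bZ[y^{\pm1}]/(y^l-1))^I$ of $\cP_q$, where $y$ is the shift by $q^2$. The simple $\ell$--roots in it have matrix $A+yA^T$, where $A$ is unitriangular for a suitable ordering of $I$ and $A+A^T$ is the Cartan matrix. The claim follows, since $-A^{-1}A^T$ is the matrix of a Coxeter element. In type $E_8^{(1)}$, for example, the eigenvalues of $c$ are the primitive $30$th roots of unity. So $\cC_q$ is a single block exactly when $l$ is divisible by none of $6$, $10$ and $15$.
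\end{rem}

\section{The constituents of Weyl modules in the simply--laced case}

\subl{bgg}
\begin{thm} Let $\hat\fg$ be of type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$, and let $\bF$ and $q$ be arbitrary. For $\bom,\bvp\in\cP_q^+$ the following are equivalent.
\begin{enumerate}
\item $\bvp\le\bom$.
\item $\Hom(W(\bvp),W(\bom))\ne0$.
\item $V(\bvp)$ is a constituent of $W(\bom)$.
\item $\bvp$ is an $\ell$--weight of $W(\bom)$.
\end{enumerate}
\end{thm}

\begin{cor} In these types, let $\Pi\subset\cP_q^+$ contain every dominant element lying below one of its elements. Let $\cC_q(\Pi)$ be the category of modules whose constituents are among the $V(\bom)$, $\bom\in\Pi$. Then the blocks of $\cC_q(\Pi)$ correspond to the connected components of the poset $\Pi$.\end{cor}

\begin{proof} If $\bvp\le\bom$ lie in $\Pi$, then $W(\bom)$ is an indecomposable object of $\cC_q(\Pi)$ in which both simple modules occur. The converse is Lemma \ref{ext}.\end{proof}

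\begin{rem}
The theorem fails in every other untwisted type, already for $q\in\bC^\times$ of infinite order. Choose $i,j\in I$ with $a_{ji}\le-2$. Then $\bga_{i,a}$ is divisible by some $\bbe_{j,b}$, so $\bvp=\bga_{i,a}\bal_{j,b}^{-1}$ is dominant and $\bvp<\bga_{i,a}<\bbe_{i,a}$. But both terms of the $T$--system relation are simple \cite[\S6]{H2}. So the only constituents of $W(\bbe_{i,a})$ are $V(\bbe_{i,a})$ and $V(\bga_{i,a})$.
\end{rem}

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear, and (iv)$\Rightarrow$(i) is Proposition \ref{cone}. The rest of the section proves (i)$\Rightarrow$(ii).

\subl{quiver}
In \ref{quiver}--\ref{singular} we take $\bF=\bC$. With Section 6 in mind, we let $I$ be the vertex set of any finite connected graph without loops or multiple edges, and write $i\sim j$ for adjacency. We assume that \emph{either the graph is of type $ADE$, or $q$ is not a root of unity}.

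Let $\Gamma=I\times\bC^\times$. All functions on $\Gamma$ below are integer valued and finitely supported. Let $\be_{i,a}$ be the standard basis of such functions and $\langle\ ,\ \rangle$ the standard inner product. Set
$$\bff^\pm(i,a)=\bff(i,aq^{\pm1}),\qquad
(C\bff)(i,a)=\bff(i,aq)+\bff(i,aq^{-1})-\sum_{j\sim i}\bff(j,a).$$
The operator $C$ is symmetric and commutes with both shifts. The exponent of $\bom_{i,a}$ in $\bal^\bv=\prod\bal_{j,b}^{\bv(j,b)}$ is $(C\bv)(i,a)$.

Fix a dominant element $\bom=\prod\bom_{i,a}^{\bw(i,a)}$. For $\bv\ge0$, let $M$ and $N$ be $\Gamma$--graded vector spaces of dimensions $\bv$ and $\bw$. Consider linear maps
$$B:M_{i,a}\to M_{j,aq^{-1}}\ \ (j\sim i),\qquad\iota:N_{i,a}\to M_{i,aq^{-1}},\qquad\pi:M_{i,a}\to N_{i,aq^{-1}}.$$
With signs given by an orientation of the graph, they assemble into sequences
$$M_{i,aq}\xrightarrow{\ \sigma_{i,a}\ }N_{i,a}\oplus\bigoplus_{j\sim i}M_{j,a}\xrightarrow{\ \tau_{i,a}\ }M_{i,aq^{-1}}.$$
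Nakajima's graded or cyclic quiver variety $\fM(\bv)$ parametrizes, up to graded automorphisms of $M$, the stable data with all $\tau_{i,a}\sigma_{i,a}=0$. Stable means that $\ker\pi$ contains no nonzero $B$--invariant graded subspace. It implies that each $\sigma_{i,a}$ is injective. A point is called regular if $\im\iota$ generates $M$ under $B$. Let $p:\fM=\bigsqcup_\bv\fM(\bv)\to\fM_0$ be the map to the affine quotient. The single point of $\fM(0)$ is regular and lies over $0$.

The following results are in \cite[\S\S4, 13]{N1} and \cite[\S4]{N2}, and in \cite{N3} for part (iv). They hold at roots of unity as well. Homology has complex coefficients.

\begin{thm}\hfill
\begin{enumerate}
\item If nonempty, $\fM(\bv)$ is smooth of pure dimension $D(\bv)=\langle\bv,\bw^++(\bw-C\bv)^-\rangle$.
\item The quantum loop algebra acts on the homology of each fiber of $p$, by convolution with Borel--Moore classes on $\fM\times_{\fM_0}\fM$. If $x\in\fM(\bv)$ is regular, then $H_*(p^{-1}(p(x)))$ is an integrable $\ell$--highest weight module. Its $\ell$--highest weight vector is $[x]$, of $\ell$--weight $\bom\bal^{-\bv}$.
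\item The inclusion of $p^{-1}(0)\cap\fM(\bv)$ in $\fM(\bv)$ is a homotopy equivalence.
\item In type $ADE$, the standard module $H_*(p^{-1}(0))$ is isomorphic to $W(\bom)$.\qed
\end{enumerate}
\end{thm}

By (iii) and (iv), in type $ADE$ only finitely many $\fM(\bv)$ are nonempty. For other graphs we define $W(\bom)$ to be the standard module.

\subl{grass}
The next lemma uses Nakajima's Grassmann bundle construction \cite[\S5.4]{N1}.

\begin{lem} Suppose that $\fM(\bv)\ne\emptyset$, and put $\bn=\bw-C\bv$.
\begin{enumerate}
\item If $\bn(i,aq^{-1})>0$, then $\fM(\bv+\be_{i,a})\ne\emptyset$.
\item If $\bn\ge0$, then $\fM(\bv)$ contains a regular point.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $i\in I$. For $x\in\fM(\bv)$ put $\bc=\sum_b\dim(M_{i,b}/\im\tau_{i,bq})\,\be_{i,b}$ and $\bn'=\bn+C\bc$. Replacing each $M_{i,b}$ by $\im\tau_{i,bq}$ gives a point $x'\in\fM(\bv-\bc)$ at which all $\tau_{i,b}$ are surjective. At $x'$, the space
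$$H_b=\ker\tau_{i,bq^{-1}}/\im\sigma_{i,bq^{-1}}$$
therefore has dimension $\bn'(i,bq^{-1})$. Conversely, any choice of subspaces of the $H_b$ defines a stable point over $x'$, whose new spaces $M_{i,b}$ are their preimages in $\ker\tau_{i,bq^{-1}}$. Thus, for fixed $\bc$, the fibers of $x\mapsto x'$ are products of Grassmannians of $\bc(i,b)$--planes in $H_b$.

For (i), note that $\dim H_a=\bn(i,aq^{-1})+\bc(i,a)+\bc(i,aq^{-2})>\bc(i,a)$. So the subspace of $H_a$ given by $x$ can be enlarged by one dimension.

For (ii), the symmetry of $C$ gives $D(\bv-\bc)=D(\bv)-\langle\bc,\bn^++(\bn')^-\rangle$. The Grassmannians have total dimension $\langle\bc,(\bn')^--\bc\rangle$. So the locus with a given $\bc\neq0$ has dimension at most
$$D(\bv)-\langle\bc,\bn^++\bc\rangle<D(\bv).$$
This holds for each $i$, so at some point of $\fM(\bv)$ all the maps $\tau$ are surjective. At that point, let $M''$ be the quotient of $M$ by the subspace generated by $\im\iota$. It is a module over the preprojective algebra, and it is spanned by the images of the arrows. It is also nilpotent. In type $ADE$ this is because the preprojective algebra is finite--dimensional, and for $q$ of infinite order it follows from the grading. Hence $M''=0$.
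\end{proof}

\subl{key}
\begin{lem} If $\bd\ge0$ and $\bd\ne0$, then there is $(i,a)\in\Gamma$ with $\bd(i,a)>0$ and $(C\bd)(i,aq^{-1})>0$.\end{lem}

\begin{proof}
If $q$ is not a root of unity, take $(i,a)$ in the support of $\bd$ such that $\bd(j,aq^{-s})=0$ for all $j$ and all $s>0$.

Now let the graph be of type $ADE$, and suppose that the conclusion fails. We construct functions $\bff_0,\bff_1,\dots$ with $\langle\bd,\bff_k\rangle>0$. Let $\bff_0$ be the basis vector of any point in the support of $\bd$. Given $\bff_k$, choose $(i,a)$ at which both $\bd$ and $\bff_k$ are positive, and put $\bff_{k+1}=\bff_k-C\be_{i,aq^{-1}}$. By our assumption,
$$\langle\bd,\bff_{k+1}\rangle=\langle\bd,\bff_k\rangle-(C\bd)(i,aq^{-1})\ge\langle\bd,\bff_k\rangle>0,$$
so the construction never stops.

Consider the quiver varieties for the parameter $q^{-1}$ and for $\bw=\bff_0$. The operator $C$ is unchanged. Let $\bv_k$ be the sum of the vectors $\be_{i,aq^{-1}}$ used in the first $k$ steps, so that $\bff_k=\bw-C\bv_k$. Each step satisfies the hypothesis of Lemma \ref{grass}(i) for $q^{-1}$, so $\fM(\bv_k)\ne\emptyset$ for all $k$. This is impossible, since only finitely many of these varieties are nonempty.
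\end{proof}

\subl{singular}
\begin{prop} If $\bv\ge0$ and $\bvp=\bom\bal^{-\bv}$ is dominant, then $\fM(\bv)$ contains a regular point, and $W(\bom)$ has a nonzero $\ell$--highest weight submodule of $\ell$--highest weight $\bvp$.\end{prop}

\begin{proof}
Choose $\bu$ maximal subject to $0\le\bu\le\bv$ and $\fM(\bu)\ne\emptyset$. Suppose that $\bd=\bv-\bu\ne0$, and take $(i,a)$ as in Lemma \ref{key}. Since $\bw-C\bv\ge0$, the function $\bw-C\bu=(\bw-C\bv)+C\bd$ is positive at $(i,aq^{-1})$. Then $\fM(\bu+\be_{i,a})\ne\emptyset$ by Lemma \ref{grass}(i), contrary to maximality. So $\fM(\bv)\ne\emptyset$, and Lemma \ref{grass}(ii) gives a regular point $x$.

Because $p$ is proper on each $\fM(\bv)$, convolution also acts on the ordinary homology of $\fM$. The inclusions of the fibers of $p$ induce module maps
$$H_*(p^{-1}(p(x)))\longrightarrow H_*(\fM)\longleftarrow H_*(p^{-1}(0))=W(\bom).$$
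The second is an isomorphism by Theorem \ref{quiver}(iii). The first sends $[x]$ to the class of a point, which is nonzero. By Theorem \ref{quiver}(ii), its image is the required submodule.
\end{proof}

\subl{lift}
We complete the proof of Theorem \ref{bgg}. For $\bF=\bC$, the implication (i)$\Rightarrow$(ii) follows from Propositions \ref{singular} and \ref{universal}.

In general, write $\bvp=\bom\bal^{-\bv}$. Let $H\subset\bF^\times$ be the group generated by $q$ and the parameters occurring in $\bom$ and $\bv$. Then $H\cong\bZ/m\times\bZ^s$ for some $m$ and $s$. Let $\zeta\in\bC$ be a primitive $m$th root of unity, and let $y_1,\dots,y_s\in\bC$ be algebraically independent. There is a ring homomorphism $\bZ[\zeta][y_1^{\pm1},\dots,y_s^{\pm1}]\to\bF$ which maps the group generated by $\zeta,y_1,\dots,y_s$ isomorphically onto $H$. Extend it to a valuation ring $R$ of $\bC$.

Lift $q$, $\bom$, $\bvp$ and $\bv$ through this isomorphism of groups. The lifts $\tilde\bom$ and $\tilde\bvp$ are dominant and satisfy $\tilde\bvp\le\tilde\bom$. So there is a nonzero map $W_\bC(\tilde\bvp)\to W_\bC(\tilde\bom)$. Write its matrix in bases of $W_R(\tilde\bvp)$ and $W_R(\tilde\bom)$, and divide by an entry of least valuation. The result is defined over $R$ and has an entry equal to $1$. It specializes to a nonzero map $W(\bvp)\to W(\bom)$.\qed

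\section{Blocks for simply--laced Kac--Moody algebras}

\subl{km}
Let $\fg$ be the Kac--Moody algebra of a finite connected graph without loops or multiple edges, not of type $ADE$. Let $q\in\bC^\times$ have infinite order. Let $\bU_q(L\fg)$ be the algebra given by Drinfeld's relations, as in \cite[\S1.2]{N1}. We write $\cI_q$ for the category of its modules whose restriction to $\bU_q(\fg)$ is integrable and lies in category $\mathcal O$.

In this section an element of $\cP_q$ is a tuple of rational functions as before, together with a weight $\mu$ of $\fg$ such that $\langle h_i,\mu\rangle$ is the degree of the $i$th function. The $\ell$--root $\bal_{i,a}$ carries the weight $\alpha_i$. The $\ell$--weights of objects of $\cI_q$ lie in $\cP_q$, and the simple objects are the $V(\bom)$ with $\bom\in\cP_q^+$, see \cite{N1}, \cite{H1}. For $\chi\in\Xi_q=\cP_q/\cQ_q$, let $\cI_\chi$ consist of the objects whose $\ell$--weights lie in $\chi$.

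\begin{thm}\hfill
\begin{enumerate}
\item Every object of $\cI_q$ is uniquely a direct sum of submodules $V^\chi\in\cI_\chi$.
\item If $\chi\cap\cP_q^+$ is nonempty, it has a least element $\bvp_\chi$, and $V(\bvp_\chi)$ embeds in $W(\bom)$ for every $\bom\in\chi\cap\cP_q^+$.
\item The blocks of $\cI_q$ are the categories $\cI_\chi$, where $\chi$ runs over the image of $\cP_q^+$ in $\Xi_q$.
\end{enumerate}
\end{thm}

\subl{split}
Part (i) is proved as in finite type, compare \cite{MY}. Fix $V\in\cI_q$, a weight $\mu$, a node $i$ and a sign. The restrictions of the $x_{i,k}^\pm$, $k\in\bZ$, span a finite--dimensional subspace $X$ of $\Hom(V_\mu,V_{\mu\pm\alpha_i})$. The relations
$$[h_{j,s},x_{i,k}^\pm]=\pm\frac{[sa_{ji}]_q}{s}\,x_{i,k+s}^\pm$$
show that $k\mapsto k+1$ defines an invertible operator on $X$. On its generalized eigenspace for $a\in\bC^\times$, the only eigenvalue of $\operatorname{ad}h_{j,s}$ is $\pm[sa_{ji}]_qa^s/s$. Since $P_j(u)=\exp(-\sum_{s>0}h_{j,s}u^s/[s]_q)$, the elements of this eigenspace multiply $\ell$--weights by $\bal_{i,a}^{\pm1}$. So the sum $V^\chi$ of the $\ell$--weight spaces belonging to $\chi$ is a submodule.

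\subl{lower}
\begin{prop} Any two dominant elements with the same class in $\Xi_q$ have a common dominant lower bound.\end{prop}

\begin{proof}
Let their exponents be $\bw$ and $\bw'$, so that $\bw-\bw'=C\bv$ for some $\bv$. It suffices to find $\bw'',\bu,\bu'\ge0$ with $\bw-\bw''=C\bu$ and $\bw'-\bw''=C\bu'$. Indeed $C$ is injective, so $\bv=\bu-\bu'$, and the weights then match as well.

Make $\Gamma$ a translation quiver with arrows $(i,a)\to(j,aq)$ for $j\sim i$ and translation $(i,a)\mapsto(i,aq^{-2})$. Each $C\be_{i,a}$ is supported on one mesh, so we may treat the connected components of $\Gamma$ separately. Fix a component. Its vertices have the form $(i,a_0q^s)$, and we choose $a_0$ so that $\bw$, $\bw'$ and the meshes occurring in $C\bv$ involve only vertices with $s\ge0$. The vertices with $s\in\{0,1\}$ span a connected bipartite quiver. Its underlying graph is the graph of $\fg$, or its bipartite double cover if that graph has an odd cycle. In either case it is not of type $ADE$. Hence the part $s\ge0$ is the preprojective component of the Auslander--Reiten quiver of a path algebra $\Lambda$, and the projective modules are at $s\in\{0,1\}$, see \cite[Chapter VIII]{ARS}.

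Let $Y$ and $Y'$ be the preprojective $\Lambda$--modules with multiplicities $\bw$ and $\bw'$. Meshes are almost split sequences, so $Y$ and $Y'$ have the same dimension vector. Let $\tau$ denote the Auslander--Reiten translation, and choose $m$ with $\tau^mY=0$. Among representations $Z$ of this dimension vector, the condition $\tau^mZ=0$ is equivalent to $\Hom(\tau^{-m}\Lambda,Z)=0$, so it is open. It is satisfied by finitely many isomorphism classes, all preprojective. So some preprojective module $Y''$ has a dense orbit. Let $\bw''$ be its multiplicity function.

For an indecomposable preprojective module $X$ put
$$h(X)=\dim\Hom(X,Y)-\dim\Hom(X,Y'').$$
This function is nonnegative by semicontinuity. It has finite support and vanishes on projectives. Extend it by zero to $s<0$. Applying $\Hom(-,Y)$ and $\Hom(-,Y'')$ to the almost split sequence starting at $(i,a)$, we get
$$h(i,a)-\sum_{j\sim i}h(j,aq)+h(i,aq^2)=\bw(i,a)-\bw''(i,a).$$
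For $s<0$ both sides are zero. Thus $\bw-\bw''=C\bu$ with $\bu(i,a)=h(i,aq)\ge0$. The same argument applies to $Y'$.
\end{proof}

\subl{end}
We finish the proof of Theorem \ref{km}. Only finitely many dominant elements lie below a given $\bom$. Indeed, if $\bv\ge0$ and $\bw-C\bv\ge0$, then
$$\bv(i,aq^{\pm1})\le\bw(i,a)+\sum_{j\sim i}\bv(j,a).$$
In each coset of $q^\bZ$, these inequalities confine the support of $\bv$ between the extreme points of the support of $\bw$, and then bound its values recursively.

So a nonempty set $\chi\cap\cP_q^+$ has a minimal element $\bvp_\chi$, which is least by Proposition \ref{lower}. By Proposition \ref{singular}, each $W(\bom)$ with $\bom\in\chi\cap\cP_q^+$ has a submodule of $\ell$--highest weight $\bvp_\chi$. This submodule is simple. Otherwise a simple subquotient of a proper nonzero submodule would give, by part (i), an element of $\chi\cap\cP_q^+$ of smaller weight. This proves (ii).

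Every nonzero object has a simple subquotient, so $\cI_\chi\ne0$ exactly when $\chi$ meets $\cP_q^+$. The modules $W(\bom)$ are indecomposable, and by (ii) they link every simple object of $\cI_\chi$ to $V(\bvp_\chi)$. This proves (iii).\qed

\end{document}
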